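\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\crl}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Martingale Type on an Arbitrary Filtration,\\ Bold Play and Random Binary Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a Carleson constant $\crl{\FF}$ to an arbitrary filtration $\FF$. For every Banach space $X$ and $1<p\le2$, the martingale type $p$ constant of $X$ on $\FF$ equals, up to absolute factors, its Haar type $p$ constant computed with $\lfloor\crl{\FF}\rfloor+1$ levels. This turns the dichotomy of Kazaniecki and M\"uller into a two-sided estimate and removes their assumption of atomicity. When $\crl{\FF}=\infty$ we replace their factor $4^{2/p-1}$ by an asymptotically sharp one, which tends to $1$ as $p\to1$, and we show that the factor $1$ is impossible for $p$ near $1$. We also prove two-sided estimates for martingale cotype and for the UMD constant.
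\end{abstract}

\section{Introduction}

By a filtration we mean any increasing sequence $\FF=(\cF_n)_{n\ge0}$ of sub-$\sigma$-algebras in a probability space $(\Omega,\cF,\PP)$. We write $\EE_n=\EE(\cdot|\cF_n)$, $\Delta_0=\EE_0$ and $\Delta_n=\EE_n-\EE_{n-1}$. Let $X\neq\{0\}$ be a real Banach space, let $1<p\le2$, and let $q=p/(p-1)$. We denote by $MT_p(X,\FF)\in[1,\infty]$ the least $C$ such that
\begin{equation}\label{type}
\|f\|_p\le C\,V_p(f),\qquad\text{where}\quad V_p(f)=\Big(\sum_{n\ge0}\|\Delta_nf\|_p^p\Big)^{1/p},
\end{equation}
for all $f\in L^p(\cF_L;X)$ and all $L<\infty$. By martingale convergence, \eqref{type} then holds on $\sigma(\bigcup\cF_n)$ as well. The space $X$ has martingale type $p$ if one constant serves for all filtrations.

The basic example is the dyadic one. A \emph{dyadic sum of length $N$} is a function
\begin{equation}\label{dyadic}
\varphi=\sum_{k=1}^Nd_k,\qquad d_k(t)=t_k\,x_k(t_1,\dots,t_{k-1})\in X,
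\end{equation}
on the cube $\{-1,1\}^N$ with its uniform measure. Equivalently, it is a combination of the Haar functions of the first $N$ levels. Let $HT_p^N(X)$ be the least $C$ with $\|\varphi\|_p\le C(\sum\|d_k\|_p^p)^{1/p}$ for all such sums. The Haar type $p$ constant is $HT_p(X)=HT_p^\infty(X)=\sup_NHT_p^N(X)$. By a theorem of Pisier \cite{Pi}, it is finite exactly when $X$ has martingale type $p$.

Kazaniecki and M\"uller \cite{KM} found which purely atomic filtrations can replace the dyadic one in Pisier's theorem. They form the collection $\cE$ of atoms that remain when the largest child of each atom is discarded, and consider its Carleson constant $\crl{\cE}$. They prove
\begin{equation}\label{KM}
\begin{aligned}
HT_p(X)&\le4^{2/p-1}MT_p(X,\FF)&&\text{if }\crl{\cE}=\infty,\\
MT_p(X,\FF)&\le C_p\crl{\cE}^{1/q}&&\text{if }\crl{\cE}<\infty.
\end{aligned}
\end{equation}
Thus \eqref{type} on such a filtration either forces martingale type $p$ or holds in every space. The definition of $\cE$ requires atoms, and the second estimate takes no account of the geometry of $X$.

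In this paper we determine the order of $MT_p(X,\FF)$ for every space and every filtration. Call $(A_n)_{n\ge1}$ a \emph{minority sequence} if $A_n\in\cF_n$ and $\PP(A_n|\cF_{n-1})\le\frac12$ almost surely. Put
\begin{equation}\label{carl}
\crl{(A_n)}=\sup_{m\ge0}\Big\|\EE_m\sum_{n>m}\one_{A_n}\Big\|_\infty,\qquad
\crl{\FF}=\sup\big\{\crl{(A_n)}:(A_n)\text{ a minority sequence}\big\}.
\end{equation}

\begin{theorem}\label{main}
Let $\FF$ be any filtration and let $N=\lfloor\crl{\FF}\rfloor+1\in\mathbb N\cup\{\infty\}$. For every Banach space $X$ and every $1<p\le2$,
\[
\tfrac14\,HT_p^N(X)\le MT_p(X,\FF)\le100\,HT_p^N(X).
\]
\end{theorem}

In the setting of \cite{KM} we have $\crl{\FF}\le\crl{\cE}\le1+2\crl{\FF}$ (Lemma~\ref{atomic}). Since $HT^N_p(X)\le N^{1/q}$, Theorem~\ref{main} contains their dichotomy. The unit vectors give $HT_p^N(\ell^1)=N^{1/q}$, so the order $\crl{\cE}^{1/q}$ in \eqref{KM} is attained on each of their filtrations.

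Theorem~\ref{main} is the combination of Theorem~\ref{lower} in Section~\ref{sec:lower} and Theorem~\ref{upper} in Section~\ref{sec:upper}. In Section~\ref{sec:umd} we show that the same number $N$ governs martingale cotype and the UMD constant.

We now describe the relation to other work. Geiss and M\"uller \cite{GM} proved that a subfamily of the Haar system with infinite Carleson constant determines $HT_p(X)$ without any loss. One may ask whether the same is true for filtrations. Let $\gamma_p$ be the least constant such that
\[
HT_p(X)\le\gamma_p\,MT_p(X,\FF)\qquad\text{for all $X$ and all $\FF$ with }\crl{\FF}=\infty.
\]
Theorem~\ref{lower} shows that $\gamma_p^q$ has order $\sqrt q$, whereas the $q$-th power of the factor in \eqref{KM} is $4^{q-2}$. In particular
\[
\gamma_p=1+\big(\tfrac12+o(1)\big)(p-1)\log\frac1{p-1}\qquad(p\to1),
\]
and the answer is negative. The counterexamples are atomic.

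For martingales with $N$ steps, an upper bound by $HT_p^N$ follows from the sequential symmetrization of Rakhlin, Sridharan and Tewari; see \cite{RST} and \cite[Section~4]{RS}. We use their idea in Section~\ref{sec:upper}. The additional point is that the number of steps can be replaced by the Carleson constant. For martingale transforms, the reduction to the Haar system is due to Maurey \cite{Ma}; see \cite{KKN} for a recent general embedding theorem. These reductions replace one step by a block of Haar functions of uncontrolled depth. Lemma~\ref{umdbounded} gives a reduction that controls the depth.

\section{Notation and preliminary facts}

We write $\|\cdot\|$ for the norm of a Banach space and $\|\cdot\|_p$ for the Bochner norm. The exponent $q$ is always conjugate to $p$, and $\sgn0=1$. For a minority sequence we put
\[
\pi_n=\PP(A_n|\cF_{n-1}),\qquad\xi_n=\one_{A_n}-\pi_n.
\]
Cutting a dyadic sum into $k$ consecutive pieces, and conditioning each on the preceding signs, gives
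\begin{equation}\label{doubling}
HT_p^{kN}(X)\le k^{1/q}HT_p^N(X),\qquad HT^1_p(X)=1.
\end{equation}

Suppose now that each $\cF_n$ is finite. Null atoms are ignored. The \emph{children} of an atom $Q$ of $\cF_{n-1}$ are the atoms $Q_1,Q_2,\dots$ of $\cF_n$ inside $Q$, listed by decreasing measure. For a child $R$ of $Q$ put $\pi(R)=\PP(R)/\PP(Q)$. Let $s_n$ be the function equal to $1-\pi(R)$ on each atom $R$ of $\cF_n$. When $\cF_0$ is trivial, the collection $\cE$ of \cite{KM} consists of $\Omega$ and all the sets $Q_j$ with $j\ge2$, and
\[
\crl{\cE}=\sup_{I\in\cE}\frac1{\PP(I)}\sum_{J\in\cE,\,J\subseteq I}\PP(J).
\]

\begin{lemma}\label{atomic}
If each $\cF_n$ is finite, then $\EE_m\sum_{n>m}s_n\le4\crl{\FF}$ for all $m$. If moreover $\cF_0$ is trivial, then $\crl{\FF}\le\crl{\cE}\le1+2\crl{\FF}$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the union of the sets $Q\setminus Q_1$ over the atoms $Q$ of $\cF_{n-1}$, and let $\Lambda=\sup_m\|\EE_m\sum_{n>m}\one_{Y_n}\|_\infty$. A minority set has conditional probability at most $1-\pi(Q_1)$ on $Q$, because it misses $Q_1$ if $\pi(Q_1)>\frac12$. Conversely, each of $Q_2\cup Q_4\cup\cdots$ and $Q_3\cup Q_5\cup\cdots$ fills at most half of $Q$. Hence $\crl{\FF}\le\Lambda\le2\crl{\FF}$.

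On $Q$ we have $\EE_{n-1}s_n=1-\sum_j\pi(Q_j)^2\le2(1-\pi(Q_1))$, which proves the first claim. For an atom $Q$ of $\cF_m$,
\[
\sum_{n>m}\PP(Y_n\cap Q)=\sum_{J\in\cE,\,J\subsetneq Q}\PP(J).
\]
Taking $Q\in\cE$ gives $\crl{\cE}\le1+\Lambda$. Grouping the sets $J$ under the maximal ones gives $\Lambda\le\crl{\cE}$.
\end{proof}

\section{Large Carleson constant and Haar type}\label{sec:lower}

\begin{theorem}\label{lower}
Let $1<p\le2$.
\begin{enumerate}
\item[(a)] If $K\in\mathbb N$, $0<\delta<1$ and $\crl{\FF}>K/\delta$, then
\begin{equation}\label{lowerK}
HT_p^K(X)\le2^{2/p-1}(1-\delta)^{-1/p}MT_p(X,\FF).
\end{equation}
For every filtration, $HT_p^N(X)\le4MT_p(X,\FF)$ with $N=\lfloor\crl{\FF}\rfloor+1$.
\item[(b)] We have $\sqrt q/160\le\gamma_p^q\le\min\{2^{q-2},40\sqrt q\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have not optimized the numerical constants here or in Theorem~\ref{main}, and we do not determine the exact value of $\gamma_p$ for $1<p<2$.
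\end{remark}

We first reduce the problem to the construction of scalar martingale blocks. We then give two constructions, one for all $p$ and one for $p$ near $1$. An example shows that the second has the best possible order. The proof of Theorem~\ref{lower} is assembled at the end of the section.

\subsection{Condensation and scalar blocks}

The first lemma is a form of the Carleson--Garnett condensation lemma; compare \cite{CG} and \cite[Lemma~3.1.4]{Mu}.

\begin{lemma}\label{cond}
If $\crl{(A_n)}>K/\delta$, there are $m<L$ and $B\in\cF_m$ with $\PP(B)>0$ and
\[
\PP\Big(\sum_{m<n\le L}\one_{A_n}\ge K\,\Big|\,B\Big)>1-\delta.
\]
\end{lemma}

\begin{proof}
Let $Z_m=\sum_{n>m}\one_{A_n}$. If the conclusion fails, then $\PP(Z_m\ge K|\cF_m)\le1-\delta$ almost surely for every $m$. Applying this at the times of the $K$-th, $2K$-th, \dots\ occurrences after $m$ gives $\PP(Z_m\ge jK|\cF_m)\le(1-\delta)^j$. Hence $\EE_mZ_m\le K\sum_{j\ge0}(1-\delta)^j=K/\delta$, a contradiction.
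\end{proof}

Whenever we use Lemma~\ref{cond}, we test only functions supported in $B$ with $\EE_mf=0$. After normalizing the measure on $B$ and shifting time, we may therefore assume $B=\Omega$ and $m=0$, that is,
\begin{equation}\label{many}
\PP\Big(\sum_{n=1}^L\one_{A_n}\ge K\Big)>1-\delta.
\end{equation}

\begin{lemma}\label{blocks}
Let $0=\tau_0\le\dots\le\tau_K\le L$ be stopping times. For $1\le k\le K$ let $\zeta_k\ne0$ be a bounded real $\cF_{\tau_k}$-measurable function with
\[
\EE(\zeta_k|\cF_{\tau_{k-1}})=0,\qquad V_p(\zeta_k)\le\gamma\|\zeta_k\|_1.
\]
Then $HT_p^K(X)\le\gamma\,MT_p(X,\FF)$.
\end{lemma}

\begin{proof}
Normalize $\|\zeta_k\|_1=1$, and let $\varphi$ be a dyadic sum \eqref{dyadic} of length $K$. Let $\eta$ be uniform on $\{-1,1\}^K$ and independent of $\omega\in\Omega$. Put $\rho_k=\eta_k\sgn\zeta_k$. Then $\rho$ is also uniform and independent of $\omega$. Define
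\[
f^\eta=\sum_k\eta_k\zeta_k\,x_k(\rho_1,\dots,\rho_{k-1})=\sum_k|\zeta_k|\,d_k(\rho).
\]
The conditional expectation of $f^\eta$ given $\rho$ is $\varphi(\rho)$. For fixed $\eta$, the vector $x_k(\rho_1,\dots,\rho_{k-1})$ is $\cF_{\tau_{k-1}}$-measurable, and $\Delta_n\zeta_k$ vanishes outside $\{\tau_{k-1}<n\le\tau_k\}$. Therefore $\|\Delta_nf^\eta\|^p=\sum_k|\Delta_n\zeta_k|^p\|d_k(\rho)\|^p$. By Jensen's inequality and \eqref{type},
\[
\|\varphi\|_p^p\le\EE_\eta\|f^\eta\|_p^p\le MT_p(X,\FF)^p\sum_kV_p(\zeta_k)^p\|d_k\|_p^p.\qedhere
\]
\end{proof}

\subsection{Bold play turns minority events into signs}

The next construction takes the place of the greedy algorithm of \cite{KM}. It is modelled on the bold play of Dubins and Savage \cite{DS}. At each step we stake exactly enough to reach the nearer endpoint of $[-1,1]$ if the minority event occurs.

\begin{lemma}\label{bold}
Let $(A_n)$ be a minority sequence and $\sigma\le L$ a stopping time. Let $\tau$ be the first $n\in(\sigma,L]$ at which $A_n$ occurs, and $\tau=L$ if there is none. There is an $\cF_\tau$-measurable $h:\Omega\to[-1,1]$ such that
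\[
\EE(h|\cF_\sigma)=0,\qquad\sum_n\|\Delta_nh\|_1\le2,
\]
and $|h|=1$ wherever some $A_n$ with $\sigma<n\le L$ occurs. If $A_n=\emptyset$, then $\Delta_nh=0$.
\end{lemma}

\begin{proof}
Define a martingale by $u_0=0$ and
\[
u_n=u_{n-1}+\one_{\{\sigma<n\le\tau\}}(\sgn u_{n-1}-u_{n-1})\frac{\xi_n}{1-\pi_n},
\]
and put $h=u_L$. Suppose $\sigma<n\le\tau$ and $|u_{n-1}|\le1$. On $A_n$ we get $u_n=\sgn u_{n-1}$. Off $A_n$ the martingale moves towards the farther endpoint by at most $\pi_n/(1-\pi_n)\le1$, so it stays in $[-1,1]$. Finally, $\EE_{n-1}|\xi_n|=2\pi_n(1-\pi_n)$ gives
\[
\sum_n\|\Delta_nh\|_1\le2\sum_n\PP(A_n\cap\{\sigma<n\le\tau\})\le2.\qedhere
\]
\end{proof}

\subsection{Blocks for $p$ near $1$}

\begin{lemma}\label{cheap}
If $q\ge4$, then $\gamma_p^q\le40\sqrt q$.
\end{lemma}

\begin{proof}
Put $\lambda=\big((1+q^{p-1})/2\big)^{q-1}$. Since $(p-1)(q-1)=1$, $(1+e^x)/2\le e^{x/2+x^2/8}$ and $\log^2q\le q-1$, we have $\lambda\le2\sqrt q$.

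Let $\crl{\FF}=\infty$, fix $K$, and take a minority sequence with constant greater than $4K$. One of the sequences $A_n\cap\{\pi_n\ge1/q\}$ and $A_n\cap\{\pi_n<1/q\}$ has constant greater than $2K$. By Lemma~\ref{cond} we may assume \eqref{many} with $\delta=\frac12$, in one of the two cases below. By Lemma~\ref{blocks} it suffices to find blocks with $(V_p(\zeta_k)/\|\zeta_k\|_1)^q\le20\lambda$.

\emph{Case 1: $\pi_n\in\{0\}\cup[1/q,1/2]$ for all $n$.} Let $\tau_k$ be the $k$-th index $n\le L$ with $\pi_n>0$, and put $\zeta_k=\xi_n/(2\pi_n(1-\pi_n))$ at this index. If there is no such index, put $\tau_k=L$ and $\zeta_k=0$. The event that $n$ is the $k$-th index lies in $\cF_{n-1}$, and the index exists with probability $\beta\ge\frac12$. Where $\pi_n>0$,
\[
\EE_{n-1}\Big|\frac{\xi_n}{2\pi_n(1-\pi_n)}\Big|^p=\frac{(2\pi_n)^{1-p}+(2-2\pi_n)^{1-p}}2\le\frac{q^{p-1}+1}2.
\]
Thus $V_p(\zeta_k)^q\le\beta^{q-1}\lambda$, while $\|\zeta_k\|_1=\beta$. The $q$-th power of the ratio is at most $2\lambda$.

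\emph{Case 2: $\pi_n<1/q$ for all $n$.} Let $\tau_k$ be the first $n\in(\tau_{k-1},L]$ at which $A_n$ occurs or $\sum_{\tau_{k-1}<j\le n}\pi_j\ge1/q$, and $\tau_k=L$ if there is none. Put
\[
D=\sum_{\tau_{k-1}<n\le\tau_k}\one_{A_n}\in\{0,1\},\qquad\Sigma=\sum_{\tau_{k-1}<n\le\tau_k}\pi_n\le\frac2q,\qquad\zeta_k=D-\Sigma,
\]
and $\beta=\EE D=\EE\Sigma$. Each block contains at most one occurrence, so $D+q\Sigma\ge1$ on the event in \eqref{many}. Hence $(1+q)\beta\ge\frac12$. Moreover,
\[
\|\zeta_k\|_1=2\EE\zeta_k^+\ge2(1-2/q)\beta,\qquad V_p(\zeta_k)^p\le(1+q^{1-p})\beta,
\]
the latter because $\EE_{n-1}|\xi_n|^p\le\pi_n+\pi_n^p$. Now $(1+q^{1-p})^{q-1}=2^{q-1}\lambda/q$ and $(1-2/q)^q\ge1/16$, so
\[
\Big(\frac{V_p(\zeta_k)}{\|\zeta_k\|_1}\Big)^q\le\frac{\lambda}{2q\beta(1-2/q)^q}\le20\lambda.\qedhere
\]
\end{proof}

\subsection{A biased coin forces a loss}

\begin{lemma}\label{biased}
Let $q\ge8$, let $A_1,A_2,\dots$ be independent events of probability $1/q$, and let $\cF_n=\sigma(A_1,\dots,A_n)$. Then $\crl{\FF}=\infty$, and in every dimension $\nu$,
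\[
MT_p(\ell^1_\nu,\FF)^q\le1+\frac{160\nu+16q}{\sqrt q}.
\]
\end{lemma}

\begin{proof}
The sequence $(A_n)$ itself shows that $\crl{\FF}=\infty$. Put $\pi=1/q$ and $r=q/4\ge2$. We claim that for $a,b\in[-1,1]$ and $u=|a-b|/2$,
\begin{equation}\label{scalar}
u^q\le10J,\qquad J=\pi|a|^r+(1-\pi)|b|^r-|\pi a+(1-\pi)b|^r.
\end{equation}
For fixed $a,b,r$, the expression $J$ is concave in $\pi$. It vanishes at $\pi=0$, and it is at least $u^r$ at $\pi=\frac12$ by Clarkson's inequality. So $J\ge2u^r/q$. If $u\le\frac34$, then $u^{q-r}\le(3/4)^{3q/4}\le2/q$, and \eqref{scalar} follows. If $u>\frac34$, then $a$ and $b$ have opposite signs, $|b|\ge2u-1\ge u^4$, and $|\pi a+(1-\pi)b|=|b|-2u/q\le(1-\pi)|b|$. Hence
\[
J\ge|b|^r(1-\pi)\big(1-(1-\pi)^{r-1}\big)\ge\tfrac78(1-e^{-1/8})u^q\ge u^q/10.
\]

Write $|\cdot|_r$ for the norm of $\ell^r_\nu$. Let $g\in L^q(\cF_L;\ell^\infty_\nu)$, $g_n=\EE_ng$ and $m_n=\max_{k\le n}|g_k|_\infty$. For $n\geq1$ we have $\Delta_ng=\xi_ny_n$ with $y_n$ predictable. On an atom of $\cF_{n-1}$ the function $g_n$ has two values, whose difference is $y_n$. Let $\mu$ be the larger of their norms.

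If $\mu^q\le2m_{n-1}^q$, apply \eqref{scalar}, rescaled by $\mu$, in a coordinate where $|y_n|$ is largest, and Jensen's inequality in the other coordinates. This gives
\[
|y_n/2|_\infty^q\le20\,m_{n-1}^{q-r}\,\EE_{n-1}\big(|g_n|_r^r-|g_{n-1}|_r^r\big)
\le20\,\EE_{n-1}\big(m_n^{q-r}|g_n|_r^r-m_{n-1}^{q-r}|g_{n-1}|_r^r\big).
\]
If $\mu^q>2m_{n-1}^q$, then
\[
|y_n/2|_\infty^q\le\mu^q\le2(\mu^q-m_{n-1}^q)\le2q\,\EE_{n-1}(m_n^q-m_{n-1}^q).
\]
The final expressions in both displays are always nonnegative. Summing over $n$ and using Doob's inequality $\EE m_L^q\le p^q\|g\|_q^q\le4\|g\|_q^q$, we obtain
\begin{equation}\label{ysum}
\sum_{n\ge1}\|y_n/2\|_q^q\le(20\nu+2q)\EE m_L^q\le(80\nu+8q)\|g\|_q^q.
\end{equation}

Put $v=\pi(1-\pi)=\EE\xi_n^2$. Then $\|\xi_n\|_p^p=v(\pi^{p-1}+(1-\pi)^{p-1})\ge2v^{(p+1)/2}$. Therefore $w:=(v/\|\xi_n\|_p)^q\le2^{1-q}\sqrt v\le2^{1-q}/\sqrt q$. For $f\in L^p(\cF_L;\ell^1_\nu)$ with $\Delta_nf=\xi_nx_n$, H\"older's inequality gives
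\[
\EE\langle f,g\rangle=\langle\EE f,\EE g\rangle+v\sum_{n\ge1}\EE\langle x_n,y_n\rangle
\le V_p(f)\Big(\|g\|_q^q+w\sum_{n\ge1}\|y_n\|_q^q\Big)^{1/q}.
\]
Insert \eqref{ysum} and take the supremum over $\|g\|_q\le1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{lower}]
(a) Assume \eqref{many}. Apply Lemma~\ref{bold} $K$ times in succession, each time starting where the previous application stopped. This yields $h_1,\dots,h_K$ with $\|h_k\|_1>1-\delta$. By H\"older's inequality and orthogonality,
\[
V_p(h_k)^p\le\Big(\sum_n\|\Delta_nh_k\|_1\Big)^{2-p}\|h_k\|_2^{2(p-1)}\le2^{2-p}\|h_k\|_1^{p-1}\le\frac{2^{2-p}}{1-\delta}\|h_k\|_1^p.
\]
Lemma~\ref{blocks} gives \eqref{lowerK}.

If $\crl{\FF}=\infty$, let $\delta\to0$ and $K\to\infty$ to get $\gamma_p\le2^{2/p-1}\le2$. If $4\le N<\infty$, take $K=\lfloor N/4\rfloor$ and $\delta=\frac12$. Then $\crl{\FF}\ge N-1>2K$ and $N\le7K$. By \eqref{doubling} and \eqref{lowerK},
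\[
HT_p^N(X)\le\tfrac12\,7^{1/q}8^{1/p}MT_p(X,\FF)\le4MT_p(X,\FF).
\]
If $N\le3$, then $HT_p^N(X)\le\sqrt3$, and the claim is trivial.

(b) The upper bounds follow from $\gamma_p^q\le2^{q(2/p-1)}=2^{q-2}$ and Lemma~\ref{cheap}. The sum $\sum_{k\le\nu}t_ke_k$ shows that $HT_p(\ell^1_\nu)^q\ge\nu$. For $q\ge8$, Lemma~\ref{biased} with $\nu\to\infty$ gives the lower bound. For $q<8$ it suffices that $\gamma_p\ge1$. This holds because $MT_p(\mathbb R,\FF)=1$ on the dyadic filtration, by the inequality $|a+b|^p+|a-b|^p\le2(|a|^p+|b|^p)$.
\end{proof}

\section{Finite Carleson constant and upper estimates by Haar type}\label{sec:upper}

\begin{theorem}\label{upper}
Let $1<p\le2$ and $N=\lfloor\crl{\FF}\rfloor+1$. Then $MT_p(X,\FF)\le100\,HT_p^N(X)$.
\end{theorem}

We may assume $N<\infty$, since each truncated filtration $(\cF_{n\wedge L})$ has Carleson constant at most $L$. We call a filtration \emph{finite} if it consists of finite $\sigma$-algebras and is constant from some time $L$ on. We call it \emph{$M$-bounded}, for $M\in\mathbb N$, if in addition $\cF_0$ is trivial and $\sum_ns_n\le M$ everywhere. We reduce first to finite filtrations and then to $M$-bounded ones. These are compared with the cube by random sampling.

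\subsection{Two reductions}

Passing to smaller $\sigma$-algebras can increase the Carleson constant, so the finite approximation has to be chosen with care.

\begin{lemma}\label{discrete}
Let $f$ be a simple $\cF_L$-measurable function, $L\ge1$, and let $\delta>0$. There is a finite filtration $\mathbb G=(\cG_n)$, constant from time $L$ on, such that $f$ is $\cG_L$-measurable and
\[
\crl{\mathbb G}\le\crl{\FF}+L\delta,\qquad\|\EE(f|\cG_n)-\EE_nf\|_\infty\le\delta\|f\|_\infty\quad(n\le L).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P_L$ be the partition generated by $f$. Going backwards, choose a finite partition $\mathcal P_{n-1}\subseteq\cF_{n-1}$ on each cell of which the vector $(\PP(R|\cF_{n-1}))_{R\in\mathcal P_n}$ oscillates by at most $\delta/L$ in the $\ell^1$ norm. Put $\cG_n=\sigma(\mathcal P_0,\dots,\mathcal P_n)\subseteq\cF_n$.

Let $h$ be $\cG_L$-measurable, scalar or vector valued, and put $h_k=\EE(h|\cG_k)$. On an atom of $\cG_{k-1}$ we can write $h_k=\sum_{R\in\mathcal P_k}x_R\one_R$ with $\|x_R\|\le\|h\|_\infty$. So $\EE_{k-1}h_k$ oscillates there by at most $\delta\|h\|_\infty/L$, and its average there is $h_{k-1}$. Consequently
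\begin{equation}\label{close}
\|\EE_nh-h_n\|_\infty=\Big\|\sum_{k=n+1}^L\EE_n(\EE_{k-1}h_k-h_{k-1})\Big\|_\infty\le\delta\|h\|_\infty.
\end{equation}

Let $(A_n)$ be a minority sequence for $\mathbb G$. Its terms with $n>L$ are null. Let $A_n'$ agree with $A_n$ where $\PP(A_n|\cF_{n-1})\le\frac12$, and with its complement elsewhere. Then $(A_n')$ is a minority sequence for $\FF$, and $\PP(A_n|\cG_{n-1})\le\PP(A'_n|\cF_{n-1})+\delta$ by \eqref{close}. Sum over $m<n\le L$ and condition on $\cG_m$.
\end{proof}

Since $\crl{\FF}<N$, we may let $\delta\to0$ in Lemma~\ref{discrete}. It therefore suffices to treat a finite filtration with $\crl{\FF}\le N$. For such a filtration put $\cF_\infty=\cF_L$, $\tau_0=0$ and
\[
\tau_{j+1}=\inf\Big\{n>\tau_j:\sum_{\tau_j<k\le n}s_k\ge16N\Big\},\qquad S_j=\{\tau_j<\infty\},\qquad\cH_j=\cF_{\tau_j}.
\]
Then
\begin{equation}\label{decomp}
f=\EE_0f+\sum_{j\ge0}f^{(j)},\qquad f^{(j)}=\EE(f|\cH_{j+1})-\EE(f|\cH_j)=\sum_{\tau_j<n\le\tau_{j+1}}\Delta_nf.
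\end{equation}
On each atom of $\cH_j$ contained in $S_j$, the filtration $(\cF_{(\tau_j+n)\wedge\tau_{j+1}})_{n\ge0}$ is $17N$-bounded, because $s_k\le1$. The pieces in \eqref{decomp} are added by the almost disjointness argument used in \cite{GM} and \cite[Section~4.1]{KM}.

\begin{lemma}\label{disjoint}
Let $1<r<\infty$, and let $u_j$ be $\cH_{j+1}$-measurable and vanish outside $S_j$. Then
\[
\Big\|\sum_ju_j\Big\|_r\le c_r\Big(\sum_j\|u_j\|_r^r\Big)^{1/r},\qquad c_r=1+\frac1{1-4^{-1/r}}.
\]
Here $c_r\le3r$, and $c_r\le3$ for $r\le2$.
\end{lemma}

\begin{proof}
Lemma~\ref{atomic} and Markov's inequality give $\PP(S_{j+1}|\cH_j)\le\frac14$. Hence $\|u_j\one_{S_{j+i}}\|_r^r\le4^{1-i}\|u_j\|_r^r$ for $i\ge1$. The sets $S_j$ decrease and are eventually empty, so
\[
\sum_ju_j=\sum_{i\ge0}\sum_ju_j\one_{S_{j+i}\setminus S_{j+i+1}}.
\]
For fixed $i$ the terms have disjoint supports. Apply the triangle inequality in $i$.
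\end{proof}

\subsection{A random binary subtree}\label{sec:tree}

Fix an $M$-bounded filtration. We regard the atoms of $\cF_0,\dots,\cF_L$ as the nodes of a tree, distinguishing atoms that belong to different times. We write $f_Q$ for the mean of $f$ over $Q$.

At every nonterminal node $Q$ choose two children $\chi_+(Q)$ and $\chi_-(Q)$, each with law $\pi(\cdot)$. All choices are independent, and the two children may coincide. Let $t\in\{-1,1\}^L$ be uniform and independent of $\chi$. Put $a_0=\Omega$ and
\[
a_n=\chi_{t_n}(a_{n-1}),\qquad a_n'=\chi_{-t_n}(a_{n-1}).
\]
The chain $(a_n)$, which is determined by $a_L$, has the law of the chain of atoms containing a random point of $\Omega$. Given $a_L$, the nodes $a_1',\dots,a_L'$ are independent, and $a_n'$ is a child of $a_{n-1}$ with law $\pi(\cdot)$.

Call $n$ a \emph{branching time} if $a_n\ne a_n'$, and let $D_n$ count the branching times up to $n$. Given $a_L$, the times $n$ branch independently, with probabilities $1-\pi(a_n)$ whose sum is at most $M$. Put $K=4M$ and $Z_j=\{D_L\ge jK\}$. Markov's inequality, restarted after every $K$ branchings, gives
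\begin{equation}\label{tail}
\PP(Z_j\,|\,a_L)\le4^{-j}.
\end{equation}

Let $\sigma_j$ be the first $n\ge0$ with $D_n=jK$, and $\sigma_j=L$ if there is none. Now fix $\chi$. Whether $n$ is a branching time is decided by $t_1,\dots,t_{n-1}$, and the signs at other times do not affect the chain. The $\sigma_j$ are stopping times on the cube, and $Z_j$ is determined at time $\sigma_j$. Suppose that vectors $y_Q$ vanish whenever $\chi_+(Q)=\chi_-(Q)$. Then, conditionally on $t_1,\dots,t_{\sigma_j}$, the \emph{layer}
\begin{equation}\label{layer}
\sum_{\sigma_j<n\le\sigma_{j+1}}t_n\,y_{a_{n-1}}
\end{equation}
is a dyadic sum of length $K$ in the signs read at the branching times. If there are fewer than $K$ such times, we append independent signs with zero coefficients.

\begin{lemma}\label{typebounded}
On an $M$-bounded filtration, $\|f\|_p\le4\,HT_p^{4M}(X)\,V_p(f)$ whenever $\EE f=0$.
\end{lemma}

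\begin{proof}
Put $y_Q=f_{\chi_+(Q)}-f_{\chi_-(Q)}$ and $e_n=t_ny_{a_{n-1}}=f_{a_n}-f_{a_n'}$. Then
\[
\EE(e_n|a_L)=f_{a_n}-f_{a_{n-1}},\qquad\|e_n\|_p\le2\|\Delta_nf\|_p.
\]
Given $a_L$, the event $\{n>\sigma_j\}=\{D_{n-1}\ge jK\}$ is independent of $e_n$, and by \eqref{tail} it has probability at most $4^{-j}$. Use Jensen's inequality, and then the definition of $HT_p^K$ on each layer:
\begin{align*}
\|f\|_p\le\Big\|\sum_ne_n\Big\|_p
&\le HT_p^K(X)\sum_{j\ge0}\Big(\sum_n\EE\,\|e_n\|^p\one_{\{n>\sigma_j\}}\Big)^{1/p}\\
&\le2\,HT_p^K(X)\,V_p(f)\sum_{j\ge0}4^{-j/p}.
\end{align*}
The last series is at most $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

Let $\FF$ be finite with $\crl{\FF}\le N$, and decompose $f$ as in \eqref{decomp}. Lemma~\ref{typebounded}, applied on the atoms of $\cH_j$, gives
\[
\|f^{(j)}\|_p^p\le\big(4HT_p^{68N}(X)\big)^p\,\EE\sum_{\tau_j<n\le\tau_{j+1}}\|\Delta_nf\|^p.
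\]
By Lemma~\ref{disjoint} and \eqref{doubling},
\[
\|f\|_p\le\|\EE_0f\|_p+12\,HT_p^{68N}(X)V_p(f)\le(1+12\sqrt{68})\,HT_p^N(X)V_p(f).
\]
Since $1+12\sqrt{68}<100$, this proves Theorem~\ref{upper}, and with it Theorem~\ref{main}.\qed

\section{Closing results on cotype and UMD spaces}\label{sec:umd}

We keep the notation $N=\lfloor\crl{\FF}\rfloor+1$.

\paragraph{Cotype.}
For $2\le q<\infty$ let $MC_q(X,\FF)$ be the least $C$ with $V_q(f)\le C\|f\|_q$. Let $HC_q^N(X)$ be the corresponding constant for dyadic sums of length $N$. The usual duality gives
\[
MT_p(X^*,\FF)\le MC_q(X,\FF)\le2MT_p(X^*,\FF),\qquad\tfrac12HT_p^N(X^*)\le HC_q^N(X)\le HT_p^N(X^*).
\]
Indeed, the left inequalities follow from $\EE\langle f,g\rangle\le V_q(f)V_p(g)$, after subtracting the mean of $f$ in the dyadic case. The right ones follow by testing against $g=\sum\Delta_ng_n$, since $\Delta_n$ has norm at most $2$ in general and at most $1$ on the cube. Theorem~\ref{main} therefore yields
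\[
\tfrac14\,HC_q^N(X)\le MC_q(X,\FF)\le400\,HC_q^N(X).
\]

\paragraph{The UMD constant.}
From now on $1<p<\infty$. Let $UMD_p(X,\FF)$ be the least $C$ with $\|\sum_{n\ge0}\varepsilon_n\Delta_nf\|_p\le C\|f\|_p$ for all constant signs $\varepsilon_n$ and all $f\in L^p(\cF_L;X)$, $L<\infty$. Let $U_p^N(X)$ be the corresponding constant for dyadic sums of length $N$. Maurey's theorem states that $U_p^\infty(X)=\sup_NU_p^N(X)$ equals $UMD_p(X)=\sup_{\FF}UMD_p(X,\FF)$; see \cite{Ma} and \cite[Section~4.2]{HNVW}.

\begin{theorem}\label{umd}
There is an absolute constant $C$ such that for all $\FF$, $X$ and $1<p<\infty$,
\[
C^{-1}U_p^N(X)\le UMD_p(X,\FF)\le C\,pq\,U_p^N(X).
\]
If $\crl{\FF}=\infty$, then $UMD_p(X,\FF)=UMD_p(X)$.
\end{theorem}

Thus a filtration detects the UMD property if and only if its Carleson constant is infinite. We use two observations from Wenzel \cite{We}. First, cutting into pieces gives $U_p^{kK}\le2kU_p^K$. Second, a transform of a dyadic sum of length $K$ by \emph{predictable} signs $\theta_k$ is bounded by $U_p^{2K}$. To see this, read the $k$-th variable from coordinate $2k$ of a larger cube when $\theta_k=1$, and from coordinate $2k-1$ when $\theta_k=-1$. The transform then has the constant signs $(-1)^n$.

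\paragraph{The lower estimate.}
Fix a dyadic sum $\varphi=\sum_{k\le K}d_k$ and constant signs $\theta_k$, and put $\psi=\sum\theta_kd_k$. Suppose $\crl{\FF}>K'/\delta$ for an integer $K'>2K$. We may assume \eqref{many} with $K'$ in place of $K$.

Choose $\varepsilon_1,\dots,\varepsilon_L$ independently and uniformly. For fixed $\omega$, read these signs at the times when $A_n$ occurs. In a sequence of independent signs, the waiting time for $\theta_1,\dots,\theta_K$ to appear as a subsequence has mean $2K$. By Markov's inequality and Fubini's theorem, we can fix $(\varepsilon_n)$ so that this subsequence appears on a set $G\subseteq\Omega$ with
\[
\PP(G)\ge(1-\delta)(1-2K/K').
\]

Apply Lemma~\ref{bold} $K$ times in succession. In the $k$-th application replace $A_n$ by $\emptyset$ whenever $\varepsilon_n\ne\theta_k$. We obtain $h=(h_1,\dots,h_K)$ with values in $[-1,1]^K$, and $h\in\{-1,1\}^K$ on $G$. Extend $\varphi$ and $\psi$ to $[-1,1]^K$ so that they are affine in each variable. For $\eta\in\{-1,1\}^K$ write $\eta h=(\eta_kh_k)_k$. The transform of $\varphi(\eta h)$ by $(\varepsilon_n)$ is $\psi(\eta h)$, because $\Delta_nh_k=0$ unless $\varepsilon_n=\theta_k$.

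The function $z\mapsto\EE_\eta\|\varphi(\eta z)\|^p$ is separately convex and equals $\|\varphi\|_p^p$ at each vertex. It is therefore at most $\|\varphi\|_p^p$ on $[-1,1]^K$. Hence
\[
\PP(G)\|\psi\|_p^p\le\EE_\eta\|\psi(\eta h)\|_p^p\le UMD_p(X,\FF)^p\|\varphi\|_p^p.
\]
If $\crl{\FF}=\infty$, we can make $\PP(G)$ tend to $1$. Together with Maurey's theorem this proves all claims of Theorem~\ref{umd} in that case. If $16\le N<\infty$, take $K=\lfloor N/16\rfloor$, $K'=4K$ and $\delta=\frac12$. Then $U_p^N\le64U_p^K\le256\,UMD_p(X,\FF)$. If $N<16$, then $U_p^N\le32$.

\paragraph{The upper estimate.}
Here symmetrizing the differences, as in Lemma~\ref{typebounded}, would lose control of $\|f\|_p$. Instead we sample only the terminal values of $f$, and recompute the martingale on the random subtree.

\begin{lemma}\label{umdbounded}
On an $M$-bounded filtration, $\|\sum_{n\ge1}\varepsilon_n\Delta_nf\|_p\le8\,U_p^{8M}(X)\|f\|_p$.
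\end{lemma}

\begin{proof}
Let $g\in L^q(\cF_L;X^*)$. For a nonterminal node $Q$ put
\[
\kappa(Q)=\sum_R\pi(R)\langle f_R-f_Q,g_R-g_Q\rangle,
\]
where $R$ runs over the children of $Q$. Since $|\EE\langle\sum_{n\ge1}\varepsilon_n\Delta_nf,g\rangle|\le\sum_Q\PP(Q)|\kappa(Q)|$, it suffices to bound this sum.

We use the notation of Section~\ref{sec:tree}. Define random vectors by $F_Q=f_Q$ at terminal nodes, and at the other nodes by
\[
F_Q=\tfrac12\big(F_{\chi_+(Q)}+F_{\chi_-(Q)}\big),\qquad y_Q=\tfrac12\big(F_{\chi_+(Q)}-F_{\chi_-(Q)}\big).
\]
Define $G_Q$ and $z_Q$ from $g$ in the same way. These vectors depend only on the choices at $Q$ and its descendants, and $\EE F_Q=f_Q$, $\EE G_Q=g_Q$. Put
\[
v(Q)=\EE\langle F_Q-f_Q,G_Q-g_Q\rangle,\qquad w(Q)=\EE\langle y_Q,z_Q\rangle,\qquad W=\sum_Q\PP(Q)|w(Q)|.
\]
The choices at $Q$ and in the subtrees of its distinct children are independent. Therefore
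\begin{align*}
\alpha&:=\EE\langle F_{\chi_+(Q)}-f_Q,G_{\chi_+(Q)}-g_Q\rangle=\kappa(Q)+\sum_R\pi(R)v(R),\\
\beta&:=\EE\langle F_{\chi_+(Q)}-f_Q,G_{\chi_-(Q)}-g_Q\rangle=\sum_R\pi(R)^2v(R).
\end{align*}
By symmetry $v(Q)=(\alpha+\beta)/2$ and $w(Q)=(\alpha-\beta)/2$. Thus
\[
v(Q)=w(Q)+\sum_R\pi(R)^2v(R),\qquad\kappa(Q)=2w(Q)-\sum_R\pi(R)(1-\pi(R))v(R).
\]
Take absolute values in the first identity, multiply by $\PP(Q)$, and sum over the nonterminal nodes. Since $v$ vanishes at terminal nodes and $\PP(Q)\pi(R)=\PP(R)$, we get
\[
\sum_{R\text{ not the root}}\PP(R)(1-\pi(R))|v(R)|\le W.
\]
The second identity now gives
\begin{equation}\label{three}
\sum_Q\PP(Q)|\kappa(Q)|\le3W.
\end{equation}

It remains to estimate $W$. For fixed $\chi$, the sequences $F_{a_n}$ and $G_{a_n}$ are martingales on the cube. Their differences are $t_ny_{a_{n-1}}$ and $t_nz_{a_{n-1}}$, and their terminal values are $f_{a_L}$ and $g_{a_L}$. Put $\theta(Q)=\sgn w(Q)$ and
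\[
\Psi_j=\sum_{\sigma_j<n\le\sigma_{j+1}}\theta(a_{n-1})\,t_n\,y_{a_{n-1}}.
\]
The event $\{a_{n-1}=Q\}$ has probability $\PP(Q)$ and is independent of $(y_Q,z_Q)$. Hence
\[
W=\EE\sum_n\theta(a_{n-1})\langle y_{a_{n-1}},z_{a_{n-1}}\rangle=\sum_{j\ge0}\EE\langle\Psi_j,\one_{Z_j}g_{a_L}\rangle.
\]
Each $\Psi_j$ is a predictable transform of the layer \eqref{layer}. That layer vanishes outside $Z_j$, and $Z_j$ is determined at time $\sigma_j$. So, first for fixed $\chi$ and then after integration,
\[
\|\Psi_j\|_p\le U_p^{2K}\|F_{a_{\sigma_{j+1}}}-F_{a_{\sigma_j}}\|_p\le2U_p^{2K}\|\one_{Z_j}f_{a_L}\|_p.
\]
By \eqref{tail}, $\|\one_{Z_j}f_{a_L}\|_p\|\one_{Z_j}g_{a_L}\|_q\le4^{-j}\|f\|_p\|g\|_q$. Therefore $W\le\frac83U_p^{8M}\|f\|_p\|g\|_q$, and \eqref{three} finishes the proof.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem~\ref{umd}]
Let $N<\infty$. By Lemma~\ref{discrete} we may take $\FF$ finite with $\crl{\FF}\le N$, and use \eqref{decomp}. We have $\|f^{(j)}\|_p\le2\|\one_{S_j}\EE(\|f\|\,|\,\cH_{j+1})\|_p$. By Lemma~\ref{disjoint}, the map $(u_j)\mapsto\sum_j\one_{S_j}\EE(u_j|\cH_{j+1})$ has norm at most $c_q$ from $\ell^q(L^q)$ to $L^q$. Passing to its adjoint gives
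\[
\Big(\sum_j\|f^{(j)}\|_p^p\Big)^{1/p}\le2c_q\|f\|_p.
\]
Apply Lemma~\ref{umdbounded} with $M=17N$ to each $f^{(j)}$, and add the transforms by Lemma~\ref{disjoint}. This yields
\[
UMD_p(X,\FF)\le1+16\,c_pc_q\,U_p^{136N}(X)\le C\,pq\,U_p^N(X).\qedhere
\]
\end{proof}

\begin{remark}
The order $pq$ in Theorem~\ref{umd} cannot be improved. Let $\cF_n$ be generated by the intervals $[0,2^{-k})$, $k\le n$, in $[0,1)$. Then $\crl{\FF}=1$, so $U_p^N(\mathbb R)\le4$. Let $H_n$ be the Haar function of $[0,2^{1-n})$, equal to $1$ on its left half. We have $|\sum_{n\le L}(-1)^nH_n|\le2$, while $\sum_{n\le L}H_n=L$ on $[0,2^{-L})$. Taking $L=\lceil p\rceil$ and using duality gives $UMD_p(\mathbb R,\FF)\ge\max\{p,q\}/8\ge pq/16$.

For a fixed number of steps there is no such loss. Since $s_n\le1$, Lemmas~\ref{discrete} and~\ref{umdbounded} show that every sequence of $L$ martingale differences, on any filtration, is unconditional in $L^p(X)$ with constant at most $8U_p^{8L}(X)\le128\,U_p^L(X)$.
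\end{remark}

\end{document}
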